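\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\setlist[enumerate,1]{label={\rm(\roman*)}}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\Sym}{\mathbb{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\PGL}{\mathbf{PGL}}
\newcommand{\PGO}{\mathbf{PGO}}
\newcommand{\Spin}{\mathbf{Spin}}
\newcommand{\runity}{\boldsymbol{\mu}}
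\newcommand{\qf}[1]{\langle #1\rangle}
\DeclareMathOperator{\Symm}{Sym}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mat}{M}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Cor}{cor}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Cl}{Cl}

\title{Cohomological Invariants of Trialitarian Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:} Over a field of characteristic not $2$, we prove a splitting principle for triality: a $2$--primary cohomological invariant or a Witt invariant of groups of type $D_4$ is determined by its values on the groups of $8$--dimensional quadratic forms. No restriction is placed on the Tits algebras or on the Galois action on the Dynkin diagram. We deduce that the mod $2$ cohomological invariants of groups of type $D_4$ form a free module with generators in degrees $0$, $1$, $3$, $5$ and $7$, and we find all Witt invariants as well. We also obtain a reciprocity law for the algebra underlying a trialitarian algebra. It shows that the classical corestriction condition on this algebra is insufficient already in index $4$, and over iterated Laurent series fields it determines exactly which algebras occur.
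\medskip

\noindent{\bf Keywords: Triality, $D_4$, Cohomological Invariants, Witt Invariants, Allen Invariant, Tits Algebras, Clifford Algebras}
\medskip

\noindent{\em MSC 2020: Primary 20G10, Secondary 11E72 11E81 12G05 16K50 20G15.}
\bigskip

\section*{Introduction}
Groups of type $D_4$ correspond to trialitarian algebras, and both correspond to torsors under $\PGO_8^+\rtimes\Sym_3$. This is proved over fields in \cite[Ch.~X]{KMRT} and over arbitrary schemes in \cite{Rue24}. A trialitarian algebra $\cT$ over a field $F$ consists of a cubic \'etale algebra $L$, an Azumaya $L$--algebra $E$ of degree $8$ with an orthogonal involution, and an isomorphism describing its Clifford algebra. Two questions come up as soon as one tries to use this correspondence to classify groups. What are the cohomological invariants of $\cT$, in the sense of Serre \cite{GMS}? Which algebras $E$ occur?

The difficulty in both is that $E$ may be a division algebra. When $E$ is split one can work with $\Spin_8\rtimes\Sym_3$ and Albert algebras, see \cite{Mac10}. Invariants of orthogonal involutions are also accessible in index at most $2$, see \cite{Ber07}, and in cohomological degree at most $3$, see \cite{Mer16}. In index $8$, even the Arason invariant of quadratic forms fails to extend to involutions \cite{BPQ03}. We show that triality itself removes the difficulty.

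We fix a base field $k$ of characteristic not $2$, and $F$ ranges over the field extensions of $k$. We write $H^*(F)=H^*(F,\ZZ/2\ZZ)$ and $\rho=(-1)\in H^1(k)$. An $8$--dimensional quadratic form $q$ has Stiefel--Whitney classes $w_i(q)$, and it defines a trialitarian algebra $\cT(q)$, corresponding to the group $\PGO^+_q$. Our first result says that these very special trialitarian algebras see all invariants.

\begin{introthm}\label{thmA}
Let $u$ be an invariant of trialitarian algebras with values in the Witt ring, or in Galois cohomology with coefficients in a finite module of $2$--power order. If $u(\cT(q))=0$ for all $8$--dimensional quadratic forms $q$ over all extensions of $k$, then $u=0$.
\end{introthm}

This does not follow from generic splitting, since splitting $E$ kills cohomology classes. The proof has two steps. A residue argument shows that the value of $u$ on an algebra with orthogonal involution $(A,\sigma)$ does not depend on $\sigma$. We then choose $\sigma$ so that a component of its Clifford algebra has small index, and triality lets us replace $A$ by that component. Together with a computation of three trace forms, Theorem \ref{thmA} answers the first question at the prime $2$.

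\begin{introthm}\label{thmB}
The mod $2$ cohomological invariants of trialitarian algebras, equivalently of groups of type $D_4$, form a free $H^*(k)$--module with basis $1,d_1,d_3,d_5,d_7$. Here $d_i$ is the unique invariant of degree $i$ whose value on $\cT(q)$ is given by
\[
d_1=w_1,\qquad d_3=w_3+\rho w_2,\qquad d_5=w_5+\rho^2w_3+\rho^4w_1,\qquad d_7=\sum_{i=0}^7\rho^{7-i}w_i.
\]
The Witt invariants form a free $W(k)$--module of rank $5$, with a basis whose values on $\cT(q)$ are the exterior powers $\lambda^0q,\lambda^2q,\lambda^4q,\lambda^6q,\lambda^8q$.
\end{introthm}

All of these invariants are given by explicit formulas, valid in every index.

We turn to the second question. The Brauer class $[E]$ is called the \emph{Allen invariant} of $\cT$. It satisfies $\Cor_{L/F}[E]=0$, and by a theorem of Allison this condition is sufficient in index at most $2$, see \cite[\S 43]{KMRT}. In index $8$ it is not sufficient, because of \cite[42.11]{KMRT} and the existence of indecomposable algebras \cite{ART79}. We show that the corestriction condition is the first of a family. Below, $\gamma_i$ denotes the $i^{\text{th}}$ divided power, which sends a sum of quaternion symbols to the $i^{\text{th}}$ elementary symmetric function of its terms.

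\begin{introthm}\label{thmC}
Let $v$ be a mod $2$ cohomological invariant of central simple algebras of degree $8$ and exponent dividing $2$, which vanishes on split algebras. Then $\Cor_{L/F}\big(v(E)\big)=0$ for every trialitarian algebra. In particular, if $\sqrt{-1}\in F$, then
\[
\Cor_{L/F}\big(\gamma_2[E]\big)=0\in H^4(F)\quad\text{and}\quad\Cor_{L/F}\big(\gamma_3[E]\big)=0\in H^6(F),
\]
and the algebras in a trialitarian triple $(A,B,C)$ satisfy $[A]\cup[B]=0$.
\end{introthm}

It follows that the corestriction condition is insufficient already in index $4$, so the bound in Allison's theorem is sharp. Over the standard test fields for cohomological invariants, the new condition in degree $4$ is the only one missing.

\begin{introthm}\label{thmD}
Let $F=\CC((t_1))\cdots((t_n))$, let $L$ be a cubic \'etale $F$--algebra, and let $E$ be an Azumaya $L$--algebra of degree $8$ and exponent dividing $2$. Then $E$ underlies a trialitarian algebra if and only if
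\[
\Cor_{L/F}[E]=0\quad\text{and}\quad\Cor_{L/F}\big(\gamma_2[E]\big)=0.
\]
\end{introthm}

We do not settle the second question over arbitrary fields. Example \ref{ex_insufficient} shows that the conditions on divided powers are not sufficient in general. We also make no claim that the invariants of Theorem \ref{thmB} classify groups of type $D_4$.

The paper is arranged as follows. Section \ref{sec_prelim} recalls the facts we use about Clifford algebras, trialitarian algebras, and invariants. Theorem \ref{thmA} is proved in Section \ref{sec_split}, as Theorem \ref{splitting} and Corollary \ref{witt_splitting}. Section \ref{sec_inv} constructs the invariants and proves Theorem \ref{thmB}. Section \ref{sec_allen} contains the proofs of Theorems \ref{thmC} and \ref{thmD}, and ends with the analogue of the degree $4$ relation in type $E_6$.

\section{Preliminaries}\label{sec_prelim}

\subsection{Quadratic Forms}
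All quadratic forms are regular, and we identify $q$ with the symmetric bilinear form $b$ such that $q(x)=b(x,x)$. We write $W(F)$ for the Witt ring and $I^n(F)$ for the powers of its fundamental ideal. By the Milnor conjecture \cite{OVV07} there are natural isomorphisms
\[
e_n\colon I^n(F)/I^{n+1}(F)\to H^n(F),\qquad \prod_{i=1}^n\qf{1,-a_i}\mapsto(a_1)\cdots(a_n).
\]
In particular $e_1(2)=\rho$. By the Arason--Pfister theorem, $\bigcap_nI^n(F)=0$.

Let $q=\qf{a_1,\ldots,a_8}$. Then $\lambda^iq\in W(F)$ is the $i^{\text{th}}$ elementary symmetric function of the forms $\qf{a_j}$, and $w_i(q)\in H^i(F)$ is that of the classes $(a_j)$. We let $P_i(q)$ be the $i^{\text{th}}$ elementary symmetric function of the forms $\qf{1,-a_j}$. It is an integral combination of $\lambda^0q,\ldots,\lambda^iq$, so it does not depend on the diagonalization. We have
\begin{equation}\label{eq_Pi}
P_i(q)\in I^i(F)\quad\text{and}\quad e_i(P_i(q))=w_i(q).
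\end{equation}

\subsection{Algebras with Involution and Clifford Algebras}
Let $(A,\sigma)$ be a central simple $F$--algebra of degree $8$ with orthogonal involution. Its Clifford algebra $\Cl(A,\sigma)$ is an Azumaya algebra of degree $8$ over $Z=F[x]/(x^2-\disc\sigma)$, with a canonical orthogonal involution $\underline{\sigma}$. If $(A,\sigma)$ is adjoint to $q$, this is the even Clifford algebra $\Cl_0(q)$. We use the following standard facts.
\begin{enumerate}[label={\rm(C\arabic*)}]
\item\label{C_all} The orthogonal involutions on $A$ are the maps $\sigma_s=\Inn(s)\circ\sigma$ with $s\in A^\times$ and $\sigma(s)=s$, see \cite[2.7]{KMRT}.
\item\label{C_disc} If $x\in A^\times$ and $\sigma(x)=-x$, then $\disc\sigma=\Nrd(x)$ modulo squares, see \cite[7.2]{KMRT}.
\item\label{C_hyp} If $\sigma$ is hyperbolic, then $Z\cong F\times F$ and one of the two components of $\Cl(A,\sigma)$ is split, see \cite[8.31]{KMRT}.
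\item\label{C_even} If $q=q'\perp\qf{a}$ with $\dim q'=7$, then $\Cl_0(q)\cong\Cl_0(q')\otimes_FZ$. The algebras $\Cl_0(q')$ are exactly the tensor products of three quaternion algebras, see \cite[Ch.~V]{Lam}.
\end{enumerate}

\subsection{Trialitarian Algebras}
Set $\Gamma=\PGO_8^+\rtimes\Sym_3$. It contains $\PGO_8=\PGO_8^+\rtimes\Sym_2$ with index $3$. By \cite[\S 44]{KMRT}, or by \cite[\S\S 4--5]{Rue24}, the set $H^1(F,\Gamma)$ classifies trialitarian algebras over $F$, as well as adjoint, or simply connected, groups of type $D_4$. If $\cT$ corresponds to the $\Gamma$--torsor $\cP$, then $\cP/\PGO_8=\Spec L$, and the $\PGO_8$--torsor $\cP\to\Spec L$ corresponds to the algebra with involution $(E,\sigma_E)$ of $\cT$. When $L=F^3$ we write $E=A\times B\times C$ and speak of a \emph{trialitarian triple}.

The inclusion $\PGO_8\subset\Gamma$ attaches a trialitarian algebra $\cT(A,\sigma)$ to each $(A,\sigma)$. It has
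\begin{equation}\label{eq_TA}
L=F\times Z\quad\text{and}\quad(E,\sigma_E)=(A,\sigma)\times(\Cl(A,\sigma),\underline{\sigma}).
\end{equation}
If $(A,\sigma)$ is adjoint to $q$, we denote it by $\cT(q)$. It depends only on the similarity class of $q$.

\begin{lem}\label{switch}
Let $\cT$ be a trialitarian algebra over $F$.
\begin{enumerate}
\item\label{switch_i} If $L$ has a factor $F$, and $(A,\sigma)$ is the corresponding factor of $(E,\sigma_E)$, then $\cT\cong\cT(A,\sigma)$.
\item\label{switch_ii} If $(\Cl(A,\sigma),\underline{\sigma})\cong(B,\sigma_B)\times(C,\sigma_C)$, then $\cT(A,\sigma)\cong\cT(B,\sigma_B)$.
\end{enumerate}
\end{lem}
\begin{proof}
\ref{switch_i}: The fiber of $\cP\to\cP/\PGO_8$ over a rational point is a reduction of $\cP$ to $\PGO_8$.

\noindent\ref{switch_ii}: By \eqref{eq_TA}, we may apply \ref{switch_i} to the factor $(B,\sigma_B)$ of $\cT(A,\sigma)$.
\end{proof}

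We will also need Allison's theorem in the form \cite[43.9]{KMRT}: if $Q$ is a quaternion algebra over a cubic \'etale algebra $L$, then $\Mat_4(Q)$ underlies a trialitarian algebra if and only if $\Cor_{L/F}[Q]=0$.

\subsection{Invariants}
An \emph{invariant} of a functor from field extensions of $k$ to sets is a natural transformation to $W(-)$, or to $H^*(-,M)$ for a finite Galois module $M$ of order prime to the characteristic. An invariant of a smooth linear algebraic group $G$ is an invariant of $H^1(-,G)$. We use the following results.
\begin{enumerate}[label={\rm(I\arabic*)}]
\item\label{I_unram} Let $R$ be a discrete valuation ring containing $k$. A cohomological invariant of $G$, evaluated on the generic fiber of a $G$--torsor over $R$, has residue zero, see \cite[Part I, \S 11]{GMS}.
\item\label{I_versal} Two cohomological invariants of $G$ which agree on a versal torsor are equal, see \cite[Part I, 12.3]{GMS}.
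\item\label{I_affine} A class in $H^*(F(\mathbb{A}^n),M)$ whose residue vanishes at every codimension one point of $\mathbb{A}^n_F$ comes from $H^*(F,M)$, see \cite[8.6]{Rost96}.
\item\label{I_quad} The mod $2$ cohomological invariants of $8$--dimensional quadratic forms are free over $H^*(k)$ with basis $w_0,\ldots,w_8$. Their Witt invariants are free over $W(k)$ with basis $\lambda^0,\ldots,\lambda^8$. See \cite[Part I, 17.3 and 27.16]{GMS}.
\end{enumerate}

\section{The Splitting Principle}\label{sec_split}
Throughout this section, $M$ is a finite Galois module of $2$--power order.

\subsection{Varying the Involution}
The first step uses the method of residues on a rational parameter space, as in \cite{GMS}. The point is that the parameter space for involutions has only one boundary divisor, and the algebra splits along it.

\begin{lem}\label{vary_involution}
Let $u$ be an invariant of algebras of degree $8$ with orthogonal involution, with values in $H^*(-,M)$. Assume $u(A,\sigma)=0$ whenever $A$ is split. Then $u(A,\sigma)=u(A,\sigma')$ for any two orthogonal involutions on the same algebra $A$.
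\end{lem}
\begin{proof}
Let $A$ be defined over $F$, and let $W$ be the affine space over $F$ of $\sigma$--symmetric elements of $A$. Let $\eta\in W(F(W))$ be the generic point and set
\[
\alpha=u(A_{F(W)},\sigma_\eta)\in H^*(F(W),M).
\]
Let $D\subset W$ be the hypersurface $\Nrd=0$. Over an algebraic closure it is the variety of singular symmetric $8\times8$ matrices. Hence $D$ is irreducible and its generic point has rank $7$.

The involution $\sigma_\eta$ extends over $W\setminus D$. By \ref{I_unram}, the class $\alpha$ has residue zero at all codimension one points other than the generic point of $D$.

The generic point of $D$ is an element of $A_{F(D)}$ which generates a right ideal of reduced dimension $7$. The index of $A_{F(D)}$ therefore divides both $7$ and $8$, so this algebra is split. Let $\widehat{R}$ be the completed local ring of $W$ at this point, and $\widehat{K}$ its fraction field. The Azumaya algebra $A\otimes_F\widehat{R}$ has split reduction, so it is split. Thus $\alpha$ vanishes over $\widehat{K}$ by hypothesis, and its residue along $D$ is zero as well.

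By \ref{I_affine}, $\alpha$ comes from a class $c\in H^*(F,M)$. The map $\GL_1(A)\to W\setminus D$ given by $g\mapsto g\sigma(g)$ is a torsor under $\bO(A,\sigma)$, and twisting $(A,\sigma)$ by its fiber over $s$ gives $(A,\sigma_s)$ up to isomorphism. Its generic fiber is versal, since $\GL_1(A)$ is rational and has trivial $H^1$. Regard $u$ as an invariant of $\bO(A,\sigma)$ over the base field $F$. By \ref{I_versal} it equals the constant $c$. The claim now follows from \ref{C_all}.
\end{proof}

\subsection{Varying the Algebra}
\begin{lem}\label{small_component}
Let $A$ be a central division $F$--algebra of degree $8$ and exponent $2$ which contains a quadratic field extension of $F$. Then $A$ has an orthogonal involution $\sigma$ such that $\Cl(A,\sigma)\cong B\times C$ with $B$ of index at most $2$.
\end{lem}
\begin{proof}
Let $K=F(x)\subset A$ with $x^2=a\in F^\times$. By \cite[4.14]{KMRT}, there is an involution $\sigma$ of the first kind on $A$ with $\sigma(x)=-x$. The involution $\Inn(x)\circ\sigma$ has the same property and the opposite type, so we may assume $\sigma$ is orthogonal. By \ref{C_disc}, its discriminant is $\Nrd(x)=a^4$, which is a square. So $\Cl(A,\sigma)\cong B\times C$.

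In $A\otimes_FF(\sqrt{a})$, the idempotent $e=\frac12(1+x\otimes\sqrt{a}^{\,-1})$ satisfies $\sigma(e)=1-e$. Hence $\sigma$ becomes hyperbolic over $F(\sqrt{a})$. By \ref{C_hyp}, one of $B$ and $C$ is split by this quadratic extension.
\end{proof}

\begin{thm}\label{splitting}
Let $u$ be an invariant of trialitarian algebras with values in $H^*(-,M)$. If $u(\cT(q))=0$ for all $q$, then $u=0$.
\end{thm}
\begin{proof}
By Lemma \ref{vary_involution}, the class $u(\cT(A,\sigma))$ depends only on $A$. We denote it by $u(A)$. By Lemma \ref{switch}\ref{switch_ii}, we have
\begin{equation}\label{eq_move}
u(A)=u(B)\quad\text{whenever}\quad\Cl(A,\sigma)\cong B\times C\text{ for some }\sigma.
\end{equation}

First, assume $A$ is not a division algebra. Then $A\cong\Mat_2(A')$ has a hyperbolic orthogonal involution. By \ref{C_hyp} and \eqref{eq_move}, $u(A)=u(\Mat_8(F))=0$.

Next, assume $A$ is a division algebra containing a quadratic extension of $F$. By Lemma \ref{small_component} and \eqref{eq_move}, $u(A)=u(B)$ for an algebra $B$ which is not division. So $u(A)=0$ by the first case.

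Finally, let $\cT$ be arbitrary. Restriction along an extension of odd degree is injective on $H^*(-,M)$, so we are free to make such extensions. After one of degree $1$ or $3$, the algebra $L$ has a factor $F$, and $\cT\cong\cT(A,\sigma)$ by Lemma \ref{switch}\ref{switch_i}. If $A$ is division, choose a separable maximal subfield $N\subset A$. Let $F'$ be the fixed field of a Sylow $2$--subgroup in the Galois closure of $N$. Then $[F':F]$ is odd, and $N\otimes_FF'$ is a field of degree $8$ over $F'$ which lies in a Galois $2$--extension. It therefore contains a quadratic extension of $F'$, and we are in the second case.
\end{proof}

\begin{cor}\label{witt_splitting}
Let $f$ be a Witt invariant of trialitarian algebras.
\begin{enumerate}
\item\label{witt_splitting_i} If $f(\cT(q))\in I^n$ for all $q$, then $f(\cT)\in I^n$ for all $\cT$.
\item\label{witt_splitting_ii} If $f(\cT(q))=0$ for all $q$, then $f=0$.
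\end{enumerate}
\end{cor}
\begin{proof}
\ref{witt_splitting_i}: Suppose $f$ takes its values in $I^m$ for some $0\leq m<n$. Then $e_m\circ f$ is a cohomological invariant vanishing on every $\cT(q)$. It is zero by Theorem \ref{splitting}, so $f$ takes its values in $I^{m+1}$. The claim follows by induction.

\noindent\ref{witt_splitting_ii}: By \ref{witt_splitting_i}, the values of $f$ lie in $\bigcap_nI^n=0$.
\end{proof}

\section{Invariants of Groups of Type $D_4$}\label{sec_inv}
By Section \ref{sec_split}, invariants of trialitarian algebras embed into the invariants of $8$--dimensional quadratic forms which are constant on similarity classes. We call the latter \emph{similarity invariants}. We first determine them, and then show that all of them extend.

\subsection{Similarity Invariants}
Define Witt invariants of $8$--dimensional forms by
\begin{equation}\label{eq_Phi}
\begin{aligned}
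\Phi_1&=\lambda^2+4, & \Phi_5&=\lambda^6+2\lambda^4+3\lambda^2+4,\\
\Phi_3&=\lambda^4+3\lambda^2+6, & \Phi_7&=\lambda^8+\lambda^6+\lambda^4+\lambda^2+1.
\end{aligned}
\end{equation}
They are similarity invariants because $\lambda^i(\qf{t}q)=\qf{t^i}\lambda^iq$. Combinations of exterior powers lying deep in the filtration by the $I^n$ were used in this way by Rost and Serre, and were studied systematically in \cite{Gar20}.

\begin{lem}\label{Phi_depth}
For $n=1,3,5,7$, the invariant $\Phi_n$ takes its values in $I^n$, and
\begin{align*}
e_1\Phi_1&=w_1, & e_5\Phi_5&=w_5+\rho^2w_3+\rho^4w_1,\\
e_3\Phi_3&=w_3+\rho w_2, & e_7\Phi_7&=\textstyle\sum_{i=0}^7\rho^{7-i}w_i.
\end{align*}
\end{lem}
\begin{proof}
We claim that
\begin{align*}
\Phi_1&=32-7P_1+P_2,\\
\Phi_3&=160-56P_1+18P_2-5P_3+P_4,\\
\Phi_5&=256-112P_1+48P_2-20P_3+8P_4-3P_5+P_6,\\
\Phi_7&=\textstyle\sum_{i=0}^7(-1)^i2^{7-i}P_i+P_8.
\end{align*}
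It suffices to check these identities in $\ZZ[z_1,\ldots,z_8]/(z_j^2-1)$, where $z_j$ stands for $\qf{a_j}$. An element of this ring is determined by its values on $\{\pm1\}^8$. At a point with $m$ negative coordinates, $P_i$ has the value $2^i\binom{m}{i}$, and $\lambda^i$ is the coefficient of $x^i$ in $(1-x)^m(1+x)^{8-m}$. For even $i$ the latter is unchanged by $m\mapsto8-m$, and we find the following values.
\[
\begin{array}{c|rrrr|rrrr}
m & \lambda^2&\lambda^4&\lambda^6&\lambda^8&\Phi_1&\Phi_3&\Phi_5&\Phi_7\\ \hline
0,8 & 28&70&28&1&32&160&256&128\\
1,7 & 14&0&-14&-1&18&48&32&0\\
2,6 & 4&-10&4&1&8&8&0&0\\
3,5 & -2&0&2&-1&2&0&0&0\\
4 & -4&6&-4&1&0&0&0&0
\end{array}
\]
By Newton's interpolation formula, a function $\varphi$ of $m$ equals $\sum_i2^{-i}(\Delta^i\varphi)(0)P_i$, where $\Delta$ is the forward difference operator. Applied to the last four columns, this gives the claim.

In the expression for $\Phi_n$, the coefficient of $P_i$ for $i\leq n$ has the form $2^{n-i}c_i$ with $c_i\in\ZZ$. By \eqref{eq_Pi}, $\Phi_n$ lies in $I^n$ and $e_n\Phi_n=\sum_{i\leq n}c_i\rho^{n-i}w_i$. Reading off the parities of the $c_i$ gives the stated formulas.
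\end{proof}

\begin{lem}\label{similarity}
The similarity invariants are as follows.
\begin{enumerate}
\item\label{similarity_i} Those with values in $W$ are free over $W(k)$ with basis $\lambda^0,\lambda^2,\lambda^4,\lambda^6,\lambda^8$.
\item\label{similarity_ii} Those with values in $H^*$ are free over $H^*(k)$ with basis $1$, $e_1\Phi_1$, $e_3\Phi_3$, $e_5\Phi_5$, $e_7\Phi_7$.
\end{enumerate}
\end{lem}
\begin{proof}
In both cases the listed invariants are similarity invariants, and they are independent by \ref{I_quad} and Lemma \ref{Phi_depth}. To see that they generate, we compare $q$ with $\qf{t}q$ over $F(t)$.

\noindent\ref{similarity_i}: Let $f=\sum_i\alpha_i\lambda^i$ be a similarity invariant, and let $f'$ be the sum of its terms with $i$ odd. Then $\qf{t}f'(q)=f'(q)$ in $W(F(t))$. Taking the second residue at $t=0$ gives $f'(q)=0$. So $f'=0$.

\noindent\ref{similarity_ii}: Let $u=\sum_{i\leq d}\alpha_iw_i$ be a similarity invariant. We induct on $d$, the case $d=0$ being clear. If $d$ is odd, we subtract $\alpha_d\cdot e_d\Phi_d$. Now let $d>0$ be even. Since $(t)^2=\rho\cdot(t)$, we have
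\[
w_j(\qf{t}q)=w_j(q)+(t)\sum_{i<j}\binom{8-i}{j-i}\rho^{j-i-1}w_i(q).
\]
The residue of $u(\qf{t}q)-u(q)$ at $t=0$ is therefore $(9-d)\alpha_dw_{d-1}(q)$ plus an $H^*(k)$--linear combination of $w_0(q),\ldots,w_{d-2}(q)$. It vanishes for all $q$, and $9-d$ is odd, so $\alpha_d=0$ by \ref{I_quad}.
\end{proof}

\subsection{Three Trace Forms}
We attach three quadratic forms over $F$ to a trialitarian algebra $\cT$. The first is $\delta(\cT)=\qf{\disc L}$. The second is the $108$--dimensional form
\[
\tau(\cT)\colon\Symm(E,\sigma_E)\to F,\qquad x\mapsto\Tr_{L/F}\big(\Trd_E(x^2)\big).
\]

The third is a normalization of the Killing form which also makes sense in characteristic $3$. Let $(V,q_8)$ be the split form. The Lie algebra of $\PGO_8^+$ is isomorphic to $\wedge^2V$ as an $\bO_8$--module, so it carries the $\PGO_8$--invariant form $\lambda^2q_8$. Since the characteristic is not $2$, this Lie algebra is absolutely irreducible under $\PGO_8^+$. Hence its $\PGO_8^+$--invariant forms make up a line, on which $\Gamma$ acts by a character of $\Sym_3$. This character is trivial on $\Sym_2$, so it is trivial. We may thus twist $\lambda^2q_8$ by the $\Gamma$--torsor of $\cT$. We call the resulting form $\kappa(\cT)$.

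\begin{lem}\label{trace_forms}
For an $8$--dimensional quadratic form $q$, we have
\[
\delta(\cT(q))=\lambda^8q,\qquad\kappa(\cT(q))=\lambda^2q,\qquad\tau(\cT(q))=9+\qf{2}\lambda^2q+\lambda^4q+\lambda^8q.
\]
\end{lem}
\begin{proof}
Let $q=\qf{a_1,\ldots,a_8}$ with orthogonal basis $v_1,\ldots,v_8$. The first formula holds because $Z$ has discriminant $a_1\cdots a_8$. The second holds because exterior powers commute with twisting by $\bO_8$--torsors.

By \eqref{eq_TA}, $\tau(\cT(q))$ is the orthogonal sum of two parts. The symmetric elements of $\Mat_8(F)$ have an orthogonal basis consisting of the matrix units $E_{ii}$ and the elements $a_jE_{ij}+a_iE_{ji}$ for $i<j$. The traces of their squares are $1$ and $2a_ia_j$. So the first part is $8+\qf{2}\lambda^2q$.

The symmetric elements of $\Cl_0(q)$ have a basis consisting of the monomials $v_J=\prod_{j\in J}v_j$ with $|J|\in\{0,4,8\}$. For these $J$ we have $v_J^2=\prod_{j\in J}a_j$. The map $\Tr_{Z/F}\circ\Trd$ sends $1$ to $16$ and the other monomials to $0$. So this basis is orthogonal, and the second part is $1+\lambda^4q+\lambda^8q$.
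\end{proof}

In particular $\tau(\cT)$ is regular, since over a separable closure every $\cT$ is of the form $\cT(q)$. We define Witt invariants of trialitarian algebras by
\begin{equation}\label{eq_Lambda}
\Lambda^0=1,\quad\Lambda^2=\kappa,\quad\Lambda^4=\tau-\qf{2}\kappa-\delta-9,\quad\Lambda^6=\delta\kappa,\quad\Lambda^8=\delta.
\end{equation}
Since $\lambda^6q=\lambda^8q\cdot\lambda^2q$, Lemma \ref{trace_forms} shows that $\Lambda^{2i}(\cT(q))=\lambda^{2i}q$ for all $i$.

\subsection{The Two Bases}
Let $\Psi_n$ be the Witt invariant of trialitarian algebras obtained by replacing each $\lambda^{2i}$ with $\Lambda^{2i}$ in the formula \eqref{eq_Phi} for $\Phi_n$.

\begin{thm}\label{bases}
The invariants of trialitarian algebras are as follows.
\begin{enumerate}
\item\label{bases_i} The Witt invariants are free over $W(k)$ with basis $\Lambda^0,\Lambda^2,\Lambda^4,\Lambda^6,\Lambda^8$.
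\item\label{bases_ii} For $n=1,3,5,7$ and every $\cT$ over $F$, we have $\Psi_n(\cT)\in I^n(F)$.
\item\label{bases_iii} Set $d_n=e_n\circ\Psi_n$. The mod $2$ cohomological invariants are free over $H^*(k)$ with basis $1,d_1,d_3,d_5,d_7$.
\end{enumerate}
\end{thm}
\begin{proof}
\ref{bases_i}: Evaluation on the algebras $\cT(q)$ maps Witt invariants of trialitarian algebras to similarity invariants. This map is $W(k)$--linear, and it is injective by Corollary \ref{witt_splitting}\ref{witt_splitting_ii}. It sends the $\Lambda^{2i}$ to the basis of Lemma \ref{similarity}\ref{similarity_i}.

\noindent\ref{bases_ii}: We have $\Psi_n(\cT(q))=\Phi_n(q)\in I^n$ by Lemma \ref{Phi_depth}. Now apply Corollary \ref{witt_splitting}\ref{witt_splitting_i}.

\noindent\ref{bases_iii}: By \ref{bases_ii}, the $d_n$ are well defined. Evaluation on the algebras $\cT(q)$ is injective by Theorem \ref{splitting}, and it sends $1,d_1,d_3,d_5,d_7$ to the basis of Lemma \ref{similarity}\ref{similarity_ii}.
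\end{proof}

Together with the formulas of Lemma \ref{Phi_depth}, this proves Theorem \ref{thmB}.

\begin{rem}
By uniqueness, $d_1(\cT)=(\disc L)$. The last row of the table above shows that every $d_n$ vanishes on the split group. Over $\mathbb{R}$, every adjoint group of type $D_4$ is of the form $\PGO_q^+$, and the last column shows that $d_7$ is nonzero exactly on the compact form.
\end{rem}

\section{Allen Invariants}\label{sec_allen}

\subsection{The Reciprocity Law}
\begin{thm}\label{reciprocity}
Let $v$ be an invariant of central simple algebras of degree $8$ and exponent dividing $2$, with values in $H^*$, which vanishes on split algebras. Then $\Cor_{L/F}(v(E))=0$ for every trialitarian algebra.
\end{thm}
\begin{proof}
Here $v(E)$ is computed on each factor of $L$. Corestriction from \'etale algebras commutes with extension of the base field, so $u(\cT)=\Cor_{L/F}(v(E))$ is an invariant of trialitarian algebras. Let $q=q'\perp\qf{a}$. By \eqref{eq_TA} and \ref{C_even},
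\[
u(\cT(q))=v(\Mat_8(F))+\Cor_{Z/F}\big(v(\Cl_0(q'))_Z\big)=2\,v(\Cl_0(q'))=0.
\]
So $u=0$ by Theorem \ref{splitting}.
\end{proof}

Assume $\sqrt{-1}\in F$. By Merkurjev's theorem, every class in $H^2(F)$ is a sum of symbols $s_1+\cdots+s_r$. The \emph{divided powers}
\[
\gamma_i(s_1+\cdots+s_r)=\sum_{j_1<\cdots<j_i}s_{j_1}\cdots s_{j_i}\in H^{2i}(F)
\]
do not depend on the chosen expression, see \cite{Kahn00} or \cite{Vial09}. They commute with field extensions, and $\gamma_2(x+y)=\gamma_2(x)+xy+\gamma_2(y)$.

\begin{cor}\label{divided}
Assume $\sqrt{-1}\in F$. Every trialitarian algebra over $F$ satisfies $\Cor_{L/F}(\gamma_i[E])=0$ for all $i\geq1$. If $E=A\times B\times C$, then $[A]\cup[B]=0$.
\end{cor}
\begin{proof}
Apply Theorem \ref{reciprocity} with base field $F$ and $v(A)=\gamma_i[A]$. For a triple, the case $i=1$ gives $[C]=[A]+[B]$. Hence
\[
0=\gamma_2[A]+\gamma_2[B]+\gamma_2([A]+[B])=[A]\cup[B].\qedhere
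\]
\end{proof}

This proves Theorem \ref{thmC}.

\begin{ex}\label{ex_index4}
Let $L=k(x_1,y_1,x_2,y_2,x_3,y_3)$, and let $F$ be the fixed field of the cyclic permutation of the indices. Set $Q_i=(x_i,y_i)$ and $E=\Mat_2(Q_2\otimes_LQ_3)$. The $Q_i$ are conjugate over $F$, so $\Cor_{L/F}[E]=2\Cor_{L/F}[Q_1]=0$.

However, $E$ does not underlie a trialitarian algebra. To see this, we may enlarge $k$ so that $\sqrt{-1}\in k$. The restriction of $\Cor_{L/F}(\gamma_2[E])$ to $L$ is then
\[
[Q_2][Q_3]+[Q_3][Q_1]+[Q_1][Q_2].
\]
This class is nonzero, as its iterated residue at $x_2,y_2,x_3,y_3$ shows. Thus Allison's theorem does not extend to index $4$.
\end{ex}

\subsection{Iterated Laurent Series Fields}
We begin with a known construction of triples, compare \cite[\S 43.B]{KMRT}, and a lemma on alternating forms.

\begin{lem}\label{four_quaternions}
Let $Q_1,\ldots,Q_4$ be quaternion algebras with $\sum_i[Q_i]=0$. There is a trialitarian triple with Brauer classes $[Q_1]+[Q_2]$, $[Q_1]+[Q_3]$ and $[Q_1]+[Q_4]$.
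\end{lem}
\begin{proof}
Consider $\SL_2^4=\Spin_4\times\Spin_4\to\Spin_8$, and let $V_i$ be the standard representation of the $i^{\text{th}}$ factor. The three $8$--dimensional representations of $\Spin_8$ restrict to $(V_1\otimes V_i)\oplus(V_j\otimes V_l)$, where $\{i,j,l\}=\{2,3,4\}$. So the image of $\SL_2^4$ in $\PGO_8^+$ is
\[
H=\SL_2^4/\{(\epsilon_i)\in\runity_2^4\mid\epsilon_1\epsilon_2\epsilon_3\epsilon_4=1\}.
\]
This is a central extension of $\PGL_2^4$ by $\runity_2$, and the obstruction to lifting the torsor $(Q_1,\ldots,Q_4)$ to $H$ is $\sum_i[Q_i]$. A lift gives a triple. Each of its algebras has an idempotent which cuts out $Q_1\otimes Q_i$, for $i=2,3,4$ respectively.
\end{proof}

\begin{lem}\label{alternating}
Let $U$ be a finite dimensional $\FF_2$--vector space. Let $\alpha,\beta\in\wedge^2U$ be such that $\alpha\wedge\beta=0$ and $\alpha$ has rank at most $6$. Then one of $\alpha$, $\beta$, $\alpha+\beta$ has rank at most $2$.
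\end{lem}
\begin{proof}
We may assume $\alpha=\omega_1+\cdots+\omega_r$ with $r\in\{2,3\}$, where $\omega_i$ generates $\wedge^2U_i$ for planes $U_i$ in direct sum. Let $U'=\bigoplus U_i$. Multiplication by $\alpha$ is injective on $\wedge^0U'$ and on $\wedge^1U'$. Decomposing $\beta$ with respect to a complement of $U'$, we see that $\beta\in\wedge^2U'$.

If $r=2$, the Pfaffian is a quadratic form on $\wedge^2U'$ whose polar form is the wedge product. So the Pfaffians of $\alpha$, $\beta$ and $\alpha+\beta$ add up to zero. They cannot all be $1$, so one of these elements has rank at most $2$.

If $r=3$, write $\beta=\sum_ic_i\omega_i+\sum_{i<j}\beta_{ij}$ with $\beta_{ij}\in U_i\wedge U_j$. With $l$ denoting the third index, we have
\[
\alpha\wedge\beta=\sum_{i<j}\big((c_i+c_j)\,\omega_i\wedge\omega_j+\omega_l\wedge\beta_{ij}\big).
\]
So all $\beta_{ij}$ vanish and $c_1=c_2=c_3$. Hence $\beta=0$ or $\beta=\alpha$.
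\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}]
The conditions are necessary by Corollary \ref{divided}. We prove that they are sufficient. Each finite extension $K$ of $F$ has absolute Galois group $\widehat{\ZZ}^n$, and $H^*(K)$ is the exterior algebra of $K^\times/K^{\times2}$. A class of rank $2r$ in $H^2(K)$ is represented by a tensor product of $r$ quaternion algebras, and this product is a division algebra, see \cite{TW15}. There are three cases.

First, assume $L$ is a field. Then restriction $H^*(F)\to H^*(L)$ is an isomorphism with inverse $\Cor_{L/F}$. So $E$ is split, and Allison's theorem applies.

Second, assume $L=F\times Z$ with $Z=F(\sqrt{t})$ a field, and write $E=A\times C$. Let $U$ be a complement of the line spanned by $(t)$ in $F^\times/F^{\times2}$. Then $Z^\times/Z^{\times2}$ is the direct sum of $U$ and the line spanned by $(\sqrt{t})$. Write $[C]=c+(\sqrt{t})\,x$ with $c\in\wedge^2U$ and $x\in U$. By the projection formula, the first condition says that $[A]=(t)\,x$. So $\gamma_2[A]=0$, and the second condition reads
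\[
0=\Cor_{Z/F}\big(\gamma_2(c)+c\,(\sqrt{t})\,x\big)=c\,(t)\,x.
\]
If $x\neq0$, then $c$ is divisible by $x$. So $A$ and $C$ have index at most $2$, and Allison's theorem applies. If $x=0$, then $A$ is split and $c$ has rank at most $6$. By \ref{C_even}, we have $c=[\Cl_0(q')]$ for a $7$--dimensional form $q'$. Choose $a$ so that $q=q'\perp\qf{a}$ has discriminant $t$. Then $E$ underlies $\cT(q)$.

Third, assume $L=F^3$ and $E=A\times B\times C$. The conditions say that $[C]=[A]+[B]$ and $[A]\cup[B]=0$, and they are symmetric in the three algebras. By Lemma \ref{alternating}, we may assume $[A]$ has rank at most $2$. If $A$ is split, then $E$ underlies some $\cT(q)$ with $q$ of trivial discriminant, again by \ref{C_even}. Otherwise $[A]=(a)(b)$ with $(a)$ and $(b)$ independent. Then $[A]\cup[B]=0$ forces $[B]=(a)(x)+(b)(y)$ for some $x,y\in F^\times$. Set
\[
Q_1=(a,x),\qquad Q_2=(a,bx),\qquad Q_3=(b,y),\qquad Q_4=(b,ay).
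\]
These classes add up to zero, and $[Q_1]+[Q_2]=[A]$ and $[Q_1]+[Q_3]=[B]$. We conclude by Lemma \ref{four_quaternions}.
\end{proof}

Over general fields there are further obstructions.

\begin{ex}\label{ex_insufficient}
By Merkurjev's construction \cite{Mer91}, there is a field $F_0\supset\CC$ of cohomological $2$--dimension $2$ with a division algebra of the form $A_0=(a,b)\otimes Q_2\otimes Q_3$, where the $Q_i$ are quaternion algebras. Over $F=F_0((t))$, set
\[
A=A_0\otimes_{F_0}F,\qquad B=\Mat_4\big((a,t)\big),\qquad C=(a,bt)\otimes Q_2\otimes Q_3.
\]
The three Brauer classes add up to zero and $H^n(F)=0$ for $n\geq4$, so all conditions of Corollary \ref{divided} hold.

Nevertheless, $(A,B,C)$ is not a trialitarian triple. Fix an orthogonal involution $\sigma$ on $A_0$. Since $A_0$ is division, every element of $A^\times$ is a power of $t$ times a unit of $A_0[[t]]$. By \ref{C_all}, every orthogonal involution on $A$ therefore extends to the Azumaya algebra $A_0[[t]]$. So its Clifford algebra is unramified. But $[B]$ has residue $(a)\neq0$.
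\end{ex}

\subsection{An Analogue in Type $E_6$}
The relation $[A]\cup[B]=0$ has a counterpart at the prime $3$, with a different proof.

\begin{prop}\label{E6}
Let $F$ have characteristic not $3$. Let $G$ be a simple group of inner type $E_6$ over $F$, and let $A$ be the Tits algebra of one of its $27$--dimensional representations. Then $[A]\cup[A]=0$ in $H^4(F,\runity_3^{\otimes2})$.
\end{prop}
\begin{proof}
Let $G_0$ be the split adjoint group. By Steinberg's theorem, see \cite[11.1]{Ste65} and \cite[8.6]{BS68}, the class of $G$ comes from some $\xi\in H^1(F,T)$ for a maximal $F$--torus $T\subset G_0$. Let $x\in H^2(F,T[3])$ be the coboundary of $\xi$ for multiplication by $3$.

Let $P$ and $Q$ be the coweight and coroot lattices, so $T[3]=P\otimes\runity_3$. Let $\pi\colon P\to P/Q\cong\ZZ/3\ZZ$ be the projection. Multiplication by $3$ on $T$ factors through the preimage of $T$ in the simply connected group. Hence $\pi(x)$ is the Tits class up to sign, that is, $\pi(x)=\pm[A]$.

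The Coxeter number of $E_6$ is $12$, and a minuscule coweight has squared length $4/3$. So for $\mu,\nu\in P$, summing over all roots $\alpha$ gives
\[
\sum_\alpha\alpha(\mu)\alpha(\nu)=24\,(\mu,\nu)\equiv-\pi(\mu)\pi(\nu)\pmod 3.
\]
Let $N$ be the \'etale algebra of the Galois set of roots. The roots define a homomorphism $r\colon T\to R_{N/F}\GG_m$, and the congruence shows that
\[
\pi(x)\cup\pi(x)=-\Cor_{N/F}\big(r(x)\cup r(x)\big).
\]
But $r(x)\in H^2(N,\runity_3)$ is the coboundary of $r(\xi)\in H^1(N,\GG_m)=0$. This finishes the proof.
\end{proof}

For example, over $\CC(a,b,c,d)$ the algebra $\Mat_3\big((a,b)_3\otimes(c,d)_3\big)$ has degree $27$ and exponent $3$, but the square of its class is $2(a)(b)(c)(d)\neq0$. So it is not the Tits algebra of a group of inner type $E_6$.

\end{document}
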